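\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\rev}{\mathsf{rev}}
\newcommand{\sold}{\mathsf{sold}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{How Many Lotteries Does a Dynamic Mechanism Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist sells a limited stock over $T$ periods to a continuum of forward-looking buyers who arrive over time. \citet{CCV24} showed that one price and one lottery per period suffice for an optimal anonymous mechanism, and asked whether a single lottery suffices overall. We show that all $T$ lotteries can be necessary, but that almost all of them can be dropped at little cost. Posted prices together with $k$ lotteries lose only an $O(\log^2k/k^2)$ fraction of the optimal revenue, whatever the horizon, the distributions and the buyers' impatience. Without discounting the loss is $O(\log^3k/k^3)$. Both bounds are optimal up to the logarithmic factors. We also prove that posted prices alone guarantee exactly half of the optimal revenue, and that the seller's problem has a PTAS but no FPTAS unless P${}={}$NP.
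\end{abstract}

\section{Introduction}

A seller with limited stock has two familiar ways to separate buyers with high values from buyers with low values. She can change her price over time, and she can ration a cheap offer, so that whoever waits for it risks getting nothing. Prices are easy to administer. Rationing is harder, because every rationed sale is a lottery whose odds the buyers must know and trust.

\citet{CCV24} proved that these two instruments are all the seller needs in a large anonymous market. Their main theorem gives an optimal mechanism that posts a price and runs at most one lottery in each period. The number of lotteries may therefore grow with the horizon. As there is only one inventory constraint, they asked whether one lottery in total is enough. They also asked how much is lost by using prices alone, and whether the optimal mechanism can be computed. This paper addresses all three questions.

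\subsection{Our Results}

We work in the multi-period market of \citet{CCV24}. Let $\OPT$ be the optimal revenue of an anonymous mechanism. Let $\OPT_k$ be the optimal revenue when the seller must simply post a price in all but at most $k$ periods. Our main result replaces the $T$ lotteries by a number that depends only on the desired accuracy.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, in every multi-period market and for every $k\ge2$, some mechanism that posts a price in each period and adds a lottery in at most $k$ periods has revenue at least
\[
\Big(1-C\,\frac{\log^2k}{k^2}\Big)\OPT .
\]
If buyers do not discount, the factor improves to $1-C\log^3k/k^3$.
\end{theorem}

Our second result shows that some loss is unavoidable and that both exponents are right.

\begin{theorem}\label{thm:lower}
There is a universal constant $c>0$ such that for every $T\ge1$ there are
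\begin{enumerate}
\item[(a)] a $T$-period market with two values in which $\OPT_k\le\big(1-c\,\frac{T-k}{T^3}\big)\OPT$ for all $k\le T$;
\item[(b)] a $T$-period market without discounting in which $\OPT_k\le\big(1-c\,\frac{T-k}{T^4}\big)\OPT$ for all $k\le T$.
\end{enumerate}
\end{theorem}

With $k=T-1$, every optimal mechanism in these markets must go beyond a posted price in every period. So one lottery does not suffice, and the count of \citet{CCV24} cannot be lowered for exact optimality. With $T=2k$, the losses are $\Omega(1/k^2)$ and $\Omega(1/k^3)$. Up to a factor $\log(1/\eps)$, the number of lotteries needed to guarantee $(1-\eps)\OPT$ is thus $\eps^{-1/2}$ in general and $\eps^{-1/3}$ without discounting. We do not close this logarithmic gap.

For $k=0$ we find the exact constant.

\begin{theorem}\label{thm:half}
In every multi-period market, $\OPT_0\ge\OPT/2$. The constant $1/2$ is best possible.
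\end{theorem}

Tightness is a static phenomenon, as in \citet{DFK16}.

\begin{example}\label{ex:half}
In a single period, a mass $\eta^2$ of buyers has value $1$, a mass $1-\eta^2$ has value $\eta$, and the inventory is $\eta$. No posted price earns more than $\eta^2$. Now offer a lottery with winning probability $\eta/(1+\eta)$ at price $\eta$, and a sure purchase at the price that makes the high types indifferent. This sells exactly the inventory and earns $2\eta^2/(1+\eta)$.
\end{example}

Finally, Theorem~\ref{thm:main} leads to an algorithm.

\begin{theorem}\label{thm:alg}
Consider markets with finitely many values and rational data of encoding length $N$. For every $\eps\in(0,1/2)$, a mechanism with revenue at least $(1-\eps)\OPT$ can be computed in time $(N/\eps)^{O(\eps^{-1/2}\log(1/\eps))}$. Unless P${}={}$NP, there is no fully polynomial approximation scheme, even without discounting.
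\end{theorem}

\subsection{Technical Overview}

We describe a mechanism by independent random cutoffs, one per period. Revenue and sales are multilinear in their laws, and the lotteries are the periods whose cutoff is not constant.

To prove Theorem~\ref{thm:main}, we take the best mechanism with $k$ lotteries and remove one of them. We shrink one lottery and enlarge another, keeping sales fixed, as in the pipage rounding of \citet{AS04}. At an optimum the first-order effect vanishes, so the cost is an interaction term between the two lotteries. We bound this term in two ways. It is exponentially small if the two lotteries are separated by much discounting or much rationing, so we may assume that the totals of both are $O(\log k)$. For consecutive lotteries, it is controlled by the discounting, the rationing and the revenue that arise between them. Three quantities are then shared among $k-1$ pairs, and some pair costs only $O(\log^2k/k^3)$. Summing over $k$ gives the theorem.

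For Theorem~\ref{thm:lower} we build markets in which the seller wants to spread rationing evenly over time, and we certify this by convexity in logarithmic coordinates. For hardness, we choose the interaction terms to encode a graph.

\subsection{Further Related Literature}

Our closest predecessor is \citet{CCV24}. We take from them the model, the multilinearity, and the reduction to one lottery per period. Dynamic prices with arriving buyers were studied by \citet{B08} and, with limited supply, by \citet{BS16}. Rationing as a screening device appears in \citet{LR08} and \citet{LM22}. In one period it implements the ironing of \citet{M81}.

\citet{DFK16} prove a factor of two between a static price and the optimal mechanism for i.i.d.\ buyers who cannot wait. The convexification step in our proof of Theorem~\ref{thm:half} is standard in that literature. What is new there is the treatment of buyers who choose when to buy. Trading revenue for simplicity is also the theme of menu-size complexity \citep{BGN17}. Our dynamic program, which splits the horizon at the lowest cutoff, is in the spirit of the pricing algorithms of \citet{BCCLN14} and \citet{BL15}.

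\section{Model}

There are $T$ periods and an inventory $I>0$. In period $t$ a generation of non-atomic buyers arrives, with values distributed according to a finite measure $F_t$ of bounded support in $[0,\infty)$. Let $D_t(q)=F_t([q,\infty))$ and $R_t(q)=qD_t(q)$, with $D_t(\infty)=R_t(\infty)=0$. Rescaling values, discount factors, or masses and inventory multiplies all revenues by the same constant, so our examples are not normalized.

\paragraph{The buyers.} A buyer stays until he is served. If his value is $v$ and he is served in period $t$, he gets $\delta_tv$ minus his payments, where $1\ge\delta_1\ge\dots\ge\delta_T>0$. There is \emph{no discounting} if all $\delta_t$ are equal, in which case we take them to be $1$.

\paragraph{The seller.} An anonymous mechanism specifies the probability $r_t(v)$ of service and the expected payment $p_t(v)\ge0$ of a buyer who bids $v$ in period $t$, with $p_t(0)=0$. Incentive compatibility means that, with $U_{T+1}=0$, the maximum in
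\[
U_t(v)=U_{t+1}(v)+\max_{\bar v}\{r_t(\bar v)\pi_t(v)-p_t(\bar v)\},\qquad \pi_t(v):=\delta_tv-U_{t+1}(v),
\]
is attained at $\bar v=v$. In a \emph{posted-price period}, the seller names a price and serves everyone who chooses to pay it. Indifferent buyers may randomize, and ties are resolved as the seller wishes.

\paragraph{The mechanism design problem.} The seller maximizes the total payment $\rev$, subject to the mass $\sold$ of served buyers being at most $I$. Define
\[
x_t=\delta_tr_t+(1-r_t)x_{t+1},\qquad y_t=r_t+(1-r_t)y_{t+1},\qquad x_{T+1}=y_{T+1}=0.
\]
The next lemma is essentially Lemmas 1--3 of \citet{CCV24}. We include a short proof.

\begin{lemma}\label{lem:mono}
In an incentive-compatible mechanism each $x_t$ is non-decreasing, and
\begin{equation}\label{eq:myerson}
\rev=\sum_t\int\Big(vx_t(v)-\int_0^vx_t(u)\,du\Big)dF_t(v),\qquad \sold=\sum_t\int y_t\,dF_t .
\end{equation}
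The $r_t$ can be made non-decreasing without changing any $x_t$ or $y_t$. After this change, in a posted-price period, $r_t(v)>0$ implies $r_t(v')=1$ for all $v'>v$.
\end{lemma}

\begin{proof}
A buyer can imitate type $v$ in all remaining periods, so $x_t(v)$ is a subgradient of $U_t$ at $v$. Together with $U_t(0)=0$, this gives the monotonicity of $x_t$ and \eqref{eq:myerson}. On the initial interval where $x_{t+1}<\delta_t$, the function $\pi_t$ is strictly increasing. Hence $r_t$ is non-decreasing there, and under a posted price at most one of these types is indifferent. On the remaining values $x_{t+1}=\delta_t$, and $y_{t+1}=1$ because $x_{t+1}\le\delta_ty_{t+1}$. There we set $r_t=1$, which changes neither $x_t$ nor $y_t$.
\end{proof}

Fix a finite set $V$ of values. A vector of \emph{cutoffs} consists of independent random variables $Q_1,\dots,Q_T$ in $V\cup\{\infty\}$. It defines a mechanism backwards in time: in period $t$ each buyer gets his own draw of $Q_t$, and he is served at price $\pi_t(Q_t)$ if his bid is at least $Q_t$. As $\pi_t$ is non-decreasing, this is incentive-compatible. A constant $Q_t$ is a posted price. If $Q_t$ equals $a$ with probability $\alpha$ and $b>a$ otherwise, the period offers a lottery with winning probability $\alpha$ at price $\pi_t(a)$, and a sure purchase at price $\alpha\pi_t(a)+(1-\alpha)\pi_t(b)$. The cutoff $\infty$ corresponds to a prohibitive price.

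Let $\tau\in\{0,\dots,T\}$ be independent of the cutoffs, with $\P(\tau\ge t)=\delta_t$. With $\min\emptyset=\infty$, put
\[
X_t=\min_{t\le l\le\tau}Q_l,\qquad Y_t=\min_{t\le l\le T}Q_l .
\]
Then $x_t(v)=\P(X_t\le v)$ and $y_t(v)=\P(Y_t\le v)$. For $v\in V$ with successor $v^+$ in $V\cup\{\infty\}$, let $f_t(v)=D_t(v)-D_t(v^+)$ and $\varphi_t(v)=R_t(v)-R_t(v^+)$. Formula \eqref{eq:myerson} becomes
\begin{equation}\label{eq:cut}
\rev=\sum_t\E R_t(X_t)=\sum_{t,v}\varphi_t(v)x_t(v),\qquad
\sold=\sum_t\E D_t(Y_t)=\sum_{t,v}f_t(v)y_t(v).
\end{equation}
Both expressions are affine in the law of each $Q_t$.

Let $\Pi_k(V)$ be the maximum revenue of feasible cutoffs of which at most $k$ are non-constant. It is attained, by compactness. We may take each cutoff to have at most two possible values, since optimizing its law alone is a linear program with two constraints.

\begin{lemma}\label{lem:grid}
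We have $\OPT=\sup_V\Pi_T(V)$. If the market has finitely many values, then $\OPT=\Pi_T(V)$ for the set $V$ of these values.
\end{lemma}

\begin{proof}
Take non-decreasing $r_t$. \emph{Round} them to $V$ by replacing $r_t(v)$ with $r_t(\max\{u\in V:u\le v\})$, or with $0$ if $v<\min V$. The results are distribution functions of cutoffs, and sales do not increase. Let $V$ increase to a dense set containing $0$ and all discontinuities of the $r_t$. The rounded rules converge pointwise, so the revenues \eqref{eq:myerson} converge.

If $V$ contains all values of the market, rounding keeps sales fixed. It raises revenue by
\begin{equation}\label{eq:roundgain}
\sum_t\int D_t(u)\big(x_t(u)-\bar x_t(u)\big)du\ \ge0,
\end{equation}
where $\bar x_t\le x_t$ is the rounded version of $x_t$.
\end{proof}

\section{Near-Optimal Mechanisms with Few Lotteries}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. Lemma~\ref{lem:pair} bounds the cost of removing a lottery by an interaction term. Lemmas~\ref{lem:far} and~\ref{lem:near} bound that term for distant and for nearby lotteries, and Lemma~\ref{lem:budget} controls the shadow price of inventory.

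Fix $V$ and $k\ge3$, and suppose that
\[
\eps:=\frac{\Pi_k(V)-\Pi_{k-1}(V)}{\OPT}>0 .
\]
Take cutoffs that attain $\Pi_k(V)$ and have at most two possible values each. The set $J$ of non-constant cutoffs has exactly $k$ elements. For $j\in J$, let $Q_j=a_j$ with probability $1-z_j$ and $Q_j=b_j>a_j$ with probability $z_j$. Let $\theta_j=(1-z_j)/z_j$, and put $z_l=1$ for $l\notin J$. All sums over $v$ range over $V$.

Replacing $z_j$ by $(1-u)z_j$, where $u\in[-\theta_j,1]$, changes sales by $uM_j$, where
\[
M_j=\sum_{t\le j}\sum_{v\ge a_j}f_t(v)\P(Y_t>v).
\]
We have $M_j>0$. Otherwise one endpoint of the range of $u$ would remove the lottery at no loss.

Raising $z_j$ therefore strictly reduces sales, so the Karush--Kuhn--Tucker conditions hold for the laws of $(Q_j)_{j\in J}$. Thus there is $\lambda\ge0$ such that, for each $j\in J$, every value in the support of $Q_j$ maximizes $\rev-\lambda\,\sold$ given the other cutoffs.

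For a set $A\subseteq[j]$ of generations and $q\in V\cup\{\infty\}$, define
\begin{equation}\label{eq:g}
g^j_A(q)=\sum_{t\in A}\sum_{v\ge q}\Big(\varphi_t(v)\P(\tau\ge j,X_t>v)-\lambda f_t(v)\P(Y_t>v)\Big).
\end{equation}
This is the change in the contribution of $A$ to $\rev-\lambda\,\sold$ when $Q_j$ is replaced by $\min\{Q_j,q\}$. Hence
\begin{equation}\label{eq:foc}
g^j_{[j]}(q)\le0=g^j_{[j]}(a_j)\qquad\text{for all }j\in J\text{ and all }q.
\end{equation}
For $i<j$ in $J$, let $a_{ij}=\max\{a_i,a_j\}$ and define the \emph{interaction} $h_{ij}=-g^j_{[i]}(a_{ij})$.

\begin{lemma}\label{lem:pair}
For all $i<j$ in $J$ we have $h_{ij}>0$ and
\[
\eps\,\OPT\le h_{ij}\min\Big\{\theta_i,\ \theta_j,\ \theta_i^2\frac{M_i}{M_j},\ \theta_j^2\frac{M_j}{M_i},\ \theta_i\theta_j\Big\}.
\]
\end{lemma}

\begin{proof}
Replace $z_i,z_j$ by $(1-u)z_i,(1-u')z_j$. Revenue and sales are affine in each of $u,u'$. By \eqref{eq:foc} and inclusion--exclusion at $u=u'=1$, the quantity $\rev-\lambda\,\sold$ changes by $uu'h_{ij}$. Likewise, sales change by $uM_i+u'M_j-uu'S$, where $S=\sum_{t\le i}\sum_{v\ge a_{ij}}f_t(v)\P(Y_t>v)\ge0$.

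Take $u=-x$ and $u'=xM_i/(M_j+xS)$, which keeps sales fixed. Increase $x$ from $0$ until $x=\theta_i$ or $u'=1$. One lottery disappears, and revenue falls by $xu'h_{ij}$. Therefore $h_{ij}>0$ and $\eps\,\OPT\le h_{ij}\theta_i\min\{1,\theta_iM_i/M_j\}$. Exchanging the roles of $u$ and $u'$ gives the second and fourth terms. The fifth is the geometric mean of the third and fourth.
\end{proof}

We need a second expression for the gains \eqref{eq:g}. Fix $j\in J$ and drop it from the notation. Let
\[
n_A(v)=\sum_{t\in A}f_t(v)\P(\tau\ge j,X_t>v),\qquad
\psi(v)=\frac{\P(Y_j>v)}{\P(\tau\ge j,X_j>v)},
\]
with $0/0=0$. Independence gives $\sum_{t\in A}f_t(v)\P(Y_t>v)=\psi(v)n_A(v)$. The function $\psi$ is non-increasing. Indeed, it is positive on an initial segment of $V$, and there $1/\psi(v)=\sum_{m\ge j}\P(\tau=m)/\prod_{l>m}\P(Q_l>v)$.

For $q<X$ we have $R_t(q)-R_t(X)=q(D_t(q)-D_t(X))-(X-q)D_t(X)$. It follows that $g_A=G_A-w_A$, where
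\[
G_A(q)=\sum_{v\ge q}(q-\lambda\psi(v))n_A(v),\qquad
w_A(q)=\sum_{t\in A}\E\big[\one_{\{\tau\ge j,\ q<X_t<\infty\}}(X_t-q)D_t(X_t)\big].
\]
The term $w_A$ is the windfall to buyers who would have bought anyway. It is non-increasing in $q$, and $0\le w_A\le\rev_A:=\sum_{t\in A}\E R_t(X_t)$. So for $q<q'$,
\begin{equation}\label{eq:diff}
g_A(q)-g_A(q')\le G_A(q)-G_A(q')=\sum_{q\le v<q'}(q-\lambda\psi(v))n_A(v)-(q'-q)\sum_{v\ge q'}n_A(v),
\end{equation}
where the last term is zero if $q'=\infty$.

Call $v$ \emph{profitable} in period $j$ if $v\ge\lambda\psi(v)$. Every value above a profitable one is profitable. If $v$ is not profitable, \eqref{eq:diff} gives $g_A(v)\le g_A(v^+)$, strictly if $\sum_{v'\ge v}n_A(v')>0$. By \eqref{eq:foc} and $M_j>0$, it follows that $a_j$ is profitable in period $j$.

\begin{lemma}\label{lem:far}
For all $i<j$ in $J$,
\[
h_{ij}\le\OPT\cdot\frac{\delta_j}{\delta_i}\prod_{l\in J,\ i\le l\le j,\ a_l\le a_{ij}}z_l .
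\]
Consequently, $z_l\ge\eps$ for every $l$, $\prod_lz_l\ge\eps^3$, and for all $i<j$ in $J$ we have $\delta_j/\delta_i\ge\eps$ and $M_i/M_j\le\eps^{-2}$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the event that $\tau\ge j$ and $Q_l>a_{ij}$ for all $i\le l\le j$. Since $a_{ij}$ is profitable in period $j$, we have $G_{[i]}(a_{ij})\ge0$. Hence
\[
0<h_{ij}\le w_{[i]}(a_{ij})\le\sum_{t\le i}\E[\one_{\mathcal E}R_t(X_t)].
\]
Define new independent cutoffs as follows. Keep $Q_1,\dots,Q_{i-1}$, give period $i$ the law of $X_i$ conditional on $\mathcal E$, and use $\infty$ afterwards. This conditional law stochastically dominates the law of $Y_i$, so the new cutoffs are feasible. Their revenue is at least $\delta_i\sum_{t\le i}\E[R_t(X_t)\mid\mathcal E]$. Thus $h_{ij}\le\OPT\cdot\P(\mathcal E)/\delta_i$, which gives the first claim.

The product contains both $z_i$ and $z_j$, and $\theta_lz_l\le1$. By Lemma~\ref{lem:pair}, $\eps$ is at most $\delta_j/\delta_i$ times the product with either one of these two factors left out. This gives $z_l\ge\eps$ and $\delta_j/\delta_i\ge\eps$. Let $p\in J$ maximize $a_p$. Pairing $p$ with the first and with the last element of $J$ gives $\prod_{l<p}z_l\ge\eps$ and $\prod_{l>p}z_l\ge\eps$, so $\prod_lz_l\ge\eps^3$. Finally, $\eps\le z_j\theta_j^2M_j/M_i\le M_j/(\eps M_i)$.
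\end{proof}

To measure discounting between lotteries, let $W_t=\E[\one_{\{\tau\ge t\}}\prod_{l\le\tau}z_l]$. This is positive and non-increasing in $t$.

\begin{lemma}\label{lem:near}
Let $i<j$ be in $J$, let $N=\{i+1,\dots,j\}$, and let $K=\lambda M_i\log(W_i/W_j)$. Then
\[
h_{ij}\le(K+\rev_N)\Big(1+\frac{M_i}{M_j}\Big).
\]
Moreover, if $a_j\le a_i$, then $h_{ij}\le K$.
\end{lemma}

\begin{proof}
Write $O=[i]$. We first show that postponing the offer $a_i$ from period $i$ to period $j$ costs at most $K$ on the generations in $O$:
\begin{equation}\label{eq:delay}
g^j_O(a_i)\ge-K .
\end{equation}
Give each $m\ge i$ the weight $\P(\tau=m)\prod_{i\le l\le m}\P(Q_l>v)$. Let $\rho(v)$ be the share of the total weight on $m\ge j$, again with $0/0=0$. Then $\P(\tau\ge j,X_t>v)=\rho(v)\P(\tau\ge i,X_t>v)$ for $t\le i$.

Lowering one factor $\P(Q_l>v)$ scales down the weights of all $m\ge l$ equally, which cannot increase this share. So $\rho$ is non-increasing. Let $e(v)=\sum_{t\le i}f_t(v)\P(Y_t>v)$. If $e(v)>0$, then $\P(Q_l>v)\ge z_l$ for all $l\ge i$, and the same observation gives $\rho(v)\ge W_j/W_i$.

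With $\gamma(v)=g^i_O(v)-g^i_O(v^+)$, definition \eqref{eq:g} gives
\[
g^j_O(a_i)=\sum_{v\ge a_i}\rho(v)\gamma(v)-\lambda\sum_{v\ge a_i}(1-\rho(v))e(v).
\]
By \eqref{eq:foc}, all partial sums $\sum_{a_i\le v<q}\gamma(v)=-g^i_O(q)$ are nonnegative. Summation by parts shows that the first sum is nonnegative. The second sum is at most $M_i(1-W_j/W_i)\le M_i\log(W_i/W_j)$. This proves \eqref{eq:delay}, and with it the case $a_j\le a_i$.

Now let $a:=a_j>a_i$, and work in period $j$. Let $q$ be the smallest profitable value that is at least $a_i$, so $q\le a$. Skipping unprofitable values does not lower $g_O$, hence $g_O(q)\ge-K$. By \eqref{eq:foc}, $g_N(q)\le K$ and $g_N(a)=h_{ij}$. In particular $G_N(q)\le K':=K+\rev_N$.

Since $M_j>0$, we have $\psi(a)>0$. Define the nonnegative numbers
\[
\mu=\frac{q}{\psi(a)}-\lambda,\qquad \beta=\frac{a-q}{\psi(a)},\qquad Z_A=\psi(a)\sum_{v\ge a}n_A(v).
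\]
As $\psi$ is non-increasing, $Z_O+Z_N\ge M_j$, and $0\le q-\lambda\psi(v)\le\mu\psi(v)$ for $q\le v<a$. Using \eqref{eq:diff} and the definition of $G_N$, we obtain
\begin{align}
h_{ij}-K&\le g_O(q)-g_O(a)\le\mu M_i-\beta Z_O,\label{eq:i}\\
h_{ij}&\le G_N(a)\le G_N(q)+\beta Z_N\le K'+\beta Z_N,\label{eq:ii}\\
\mu Z_N&\le G_N(q)\le K'.\label{eq:iii}
\end{align}
Multiply \eqref{eq:i} by $Z_N$, multiply \eqref{eq:ii} by $Z_O$, and add. The terms with $\beta$ cancel, and \eqref{eq:iii} gives
\[
(h_{ij}-K')(Z_O+Z_N)\le\mu Z_NM_i\le K'M_i .
\]
The lemma follows from $Z_O+Z_N\ge M_j$.
\end{proof}

\begin{lemma}\label{lem:budget}
We have $\sum_{i\in J}\lambda\theta_iM_i\le\OPT$.
\end{lemma}

\begin{proof}
Since $a_i$ is profitable in period $i$,
\[
\lambda M_i\le a_i\sum_{t\le i}\sum_{v\ge a_i}f_t(v)\P(\tau\ge i,X_t>v)\le\sum_{t\le i}R_t(a_i)\P(\tau\ge i,X_t>a_i).
\]
Now $\theta_i\P(\tau\ge i,X_t>a_i)$ is the probability that $\tau\ge i$, that $Q_i=a_i$, and that $Q_i$ is the unique minimum of $Q_t,\dots,Q_\tau$. For fixed $t$ these events are disjoint, and $X_t=a_i$ on each. So the total is at most $\sum_t\E R_t(X_t)\le\OPT$.
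\end{proof}

We can now combine the four lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=k-1$, $L=\log(1/\eps)$ and $s_l=\log(1/z_l)$. Note that $\theta_l\le s_l/z_l$. For consecutive elements $i<j$ of $J$, write $\eta=\log(W_i/W_j)$. The third and fifth terms in Lemma~\ref{lem:pair}, together with Lemma~\ref{lem:near}, give
\begin{align*}
\eps\,\OPT&\le\frac{M_i}{M_j}\,\theta_i(\theta_i+\theta_j)(\lambda M_i\eta+\rev_N)\\
&\le\frac{M_i}{M_j}\cdot\frac1{z_i^2z_j}\cdot(s_i+s_j)\cdot(\eta+s_i)\cdot(\lambda\theta_iM_i+\rev_N).
\end{align*}
We multiply these $m$ inequalities and treat the five factors in turn.

By Lemma~\ref{lem:far}, the first factors telescope to at most $\eps^{-2}$, and the second factors multiply to at most $\eps^{-9}$. Also $\sum_ls_l\le3L$. Since $\delta_t\prod_lz_l\le W_t\le\delta_t$, the $\eta$ sum to at most $4L$. The sets $N$ are disjoint. With Lemma~\ref{lem:budget}, the last three factors therefore sum to at most $6L$, $7L$ and $2\,\OPT$, respectively. The AM--GM inequality yields
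\[
\eps^{1+11/m}\le84L^2/m^3 .
\]
If $\eps>m^{-3}$, then $L\le3\log m$ and $\eps^{-11/m}\le m^{33/m}=O(1)$. In either case $\eps=O(\log^2k/k^3)$.

Now suppose there is no discounting. Then $K=0$, and $\psi=1$ wherever it is positive. As all interactions are positive, Lemma~\ref{lem:near} shows that $a_j$ is strictly increasing in $j\in J$. Let $\mu_j=a_j-\lambda\ge0$. In the proof of Lemma~\ref{lem:near} we then have $q=a_i$, $\mu=\mu_i$ and $\beta=\mu_j-\mu_i$.

By \eqref{eq:i}, $h_{ij}\le\mu_iM_i$. So $\eps\,\OPT\le\theta_i\mu_iM_i\le\mu_iM_i/\eps$, and in particular $\mu_i>0$. By \eqref{eq:foc}, $\mu_jM_j=G_{[j]}(a_j)=w_{[j]}(a_j)\le\OPT$. Hence $\mu_j/\mu_i\le\eps^{-2}M_i/M_j\le\eps^{-4}$ for all $i<j$ in $J$.

Next, $g_N(q)\le0$, and the definition of $w_N$ gives $w_N(q)-w_N(a)\le(\beta/q)\rev_N$. Using \eqref{eq:diff}, \eqref{eq:iii} and $q\ge\mu_i$,
\[
h_{ij}\le g_N(a)-g_N(q)\le\beta Z_N+\frac\beta q\rev_N\le2\Big(\frac{\mu_j}{\mu_i}-1\Big)\rev_N .
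\]
Since $x-1\le x\log x$, consecutive elements of $J$ satisfy
\[
\eps\,\OPT\le\theta_i\theta_jh_{ij}\le\frac{2\mu_j}{\mu_iz_iz_j}\cdot s_i\cdot s_j\cdot\log\frac{\mu_j}{\mu_i}\cdot\rev_N .
\]
Multiplying as before gives $\eps^{1+10/m}\le72L^3/m^4$, and so $\eps=O(\log^3k/k^4)$.

These bounds on $\Pi_k(V)-\Pi_{k-1}(V)$ hold for every $k\ge3$ and every $V$. Summing them bounds $\Pi_T(V)-\Pi_k(V)$ by $O(\log^2k/k^2)\OPT$ for $k\ge2$, and by $O(\log^3k/k^3)\OPT$ without discounting. By Lemma~\ref{lem:grid}, we can choose $V$ with $\Pi_T(V)\ge(1-k^{-3})\OPT$, which finishes the proof.
\end{proof}

\section{Markets That Need Many Lotteries}

We now prove Theorem~\ref{thm:lower}. Both markets have finitely many values. Let $H$ be the largest and $\bar v$ the second largest. Take a feasible mechanism with at least $T-k$ posted-price periods, and round it to cutoffs as in Lemma~\ref{lem:grid}.

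Suppose some posted-price period has $r_t(\bar v)>0$. Then $x_1\ge\delta_T$ on $(\bar v,H)$ by Lemma~\ref{lem:mono}, so by \eqref{eq:roundgain} rounding gains at least
\begin{equation}\label{eq:tie}
D_1(H)\,(H-\bar v)\,(\delta_T-x_1(\bar v)).
\end{equation}
Otherwise, at least $T-k$ periods have $Q_t>\bar v$ surely. We call these periods \emph{idle}.

In each market we compare the cutoffs with a reference mechanism of revenue $\rev^*\le\OPT$. We write $\chi(x)=e^x-1-x\ge0$. For $|x|\le0.3$, Taylor's theorem gives $\chi(x)\ge x^2/3$ and $2\chi(-x)-\chi(x)\ge x^2/16$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $\sigma_t=\exp(-\frac{T+1-t}{10T})$ for $t\in[T+1]$. Let $c_1=T$, $m_1=9T$, and $c_t=m_t=1$ for $2\le t\le T$. Define
\[
P_t=\frac{9T+t-1}{T+t-1}\ \ (t\in[T]),\qquad P_{T+1}=0,\qquad \beta_l=P_{l-1}-P_l\ \ (2\le l\le T+1).
\]
Then $\beta_l\ge2/T$. The discount factors are $\delta_t=\sum_{l>t}\beta_l\sigma_l\in[5,9]$; they can be normalized by dividing by $9$.

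Generation $t$ has mass $m_t/\sigma_t$ at value $1$. Generation $1$ also has mass $T/\sigma_1$ at value $H=9$. Thus $\varphi_t(1)=c_t/\sigma_t$. Bounding revenue by the total value gives $\OPT\le200T$. In the reference mechanism, $Q_t=9$ with probability $e^{-1/(10T)}$ and $Q_t=1$ otherwise. Let $I$ be its sales.

For feasible cutoffs, let $s_t=\P(Y_t>1)$, with $s_{T+1}=1$, and let $u_t=s_t/\sigma_t$. The reference mechanism has $u\equiv1$. Let $B\le T/\sigma_1$ be the mass of unserved high types, and let $F=\sum_tm_t=10T-1$. Feasibility reads
\begin{equation}\label{eq:feas}
\sum_{t\le T}m_tu_t\ge F-B .
\end{equation}
This implies $9Ts_1\ge\sigma_1(10T-1)-(2T-1)\ge7T$, so $s_1>3/4$. Hence $d_t:=\log(u_t/u_1)$ satisfies $|d_t|\le0.3$ for all $t\in[T+1]$.

We have $x_t(1)=\delta_t-\sum_{l>t}\beta_l\sigma_ls_t/s_l$ and $x_1(9)\le\delta_1y_1(9)$. So \eqref{eq:cut} gives
\begin{align*}
\rev^*-\rev&\ge9\delta_1B+\sum_{t<l\le T+1}c_t\beta_l\Big(\frac{u_t}{u_l}-1\Big)\\
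&=9\delta_1B+\sum_{t\le T}m_t\log u_t+\sum_{t<l\le T+1}c_t\beta_l\,\chi(d_t-d_l).
\end{align*}
To check the equality, put $C_t=c_1+\dots+c_t=T+t-1$. The coefficient of $\log u_t$ is $c_1P_1=m_1$ for $t=1$. For $2\le t\le T$ it is $c_tP_t-\beta_tC_{t-1}=C_tP_t-C_{t-1}P_{t-1}=m_t$. Also $u_{T+1}=1$.

By \eqref{eq:feas} and $B\le F/2$,
\[
F\log u_1\ge F\log\Big(1-\frac BF\Big)-F\log\Big(\frac1F\sum_{t\le T}m_te^{d_t}\Big)\ge-2B-\sum_{t\le T}m_t(e^{d_t}-1).
\]
Therefore $\sum_{t\le T}m_t\log u_t\ge-2B-\sum_{t=2}^T\chi(d_t)$. Keep only the terms with $t=1$ in the double sum, and use $c_1\beta_l\ge2$ and $d_1=0$. We get
\[
\rev^*-\rev\ge\frac1{16}\sum_{t\le T+1}d_t^2 .
\]
In an idle period, $d_t-d_{t+1}=1/(10T)$, so $d_t^2+d_{t+1}^2\ge1/(200T^2)$. With $T-k$ idle periods, the loss is at least $(T-k)/(6400T^2)$. In the remaining case, $x_1(1)\le9/4$, so \eqref{eq:tie} shows that the original mechanism loses at least $22T$. Dividing by $\OPT\le200T$ completes the proof.
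\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $\alpha=1/(100T)$, $z=1-\alpha$ and $\kappa=\alpha/24$. Let $c_1=d_T=1$, and let all other $c_t$ and $d_j$ with $t,j\in[T]$ equal $\alpha$. For $j\in[T+1]$, put $e_j=1+\sum_{i\ge j}d_i$ and $v_j=1+1/e_j$. These are the values, so $\bar v=3/2$ and $H=2$. Demand is
\[
D_t(v_j)=c_te_{\max\{t,j\}},\qquad\text{except that }D_1(H)=1+\kappa .
\]
For $j\le T$, the mass $f_{tj}=f_t(v_j)$ is $c_td_j$ if $t\le j$ and zero otherwise, except that $f_{1T}=1-\kappa$. We have $\OPT\le5$. In the reference mechanism, $Q_t=v_t$ with probability $\alpha$ and $Q_t=H$ otherwise. Let $I$ be its sales. Stars refer to this mechanism.

Take feasible cutoffs and replace each $Q_t$ by $\min\{Q_t,H\}$. This raises sales by some $B\ge0$ and revenue by $2B$. Let $I+\Delta$ be the new sales, so $\Delta\le B$, and let $s_{tj}=\P(Y_t>v_j)$.

The function $R_t-D_t$ equals $c_t$ at $v_j$ for $j\ge t$, except that $(R_1-D_1)(H)=1+\kappa$. At $v_j$ with $j<t$ it is at most $c_t-\alpha^2/3$. So the revenue of the original cutoffs satisfies
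\begin{equation}\label{eq:b1}
\rev-\rev^*\le\Delta-2B+\kappa(s_{1T}-s^*_{1T})-\frac{\alpha^2}3\sum_{t=2}^T(1-s_{t,t-1}).
\end{equation}
If $B\ge2\kappa$, the loss is at least $\kappa$, which suffices. So assume $B<2\kappa$. The reference mechanism sells at most $0.011$ to types below $H$. Hence $(1-\kappa)(1-s_{1T})\le0.011+2\kappa$, and $s_{1T}\ge0.98$.

For $t,j\in[T]$, let $\xi_{tj}=-\log\P(Q_t>v_j\mid Q_t\ge v_j)$. Then $-\log s_{tj}=\sum_{t'\ge t,\,j'\le j}\xi_{t'j'}$. Put
\[
\Xi=\sum_{t,j}\xi_{tj}=-\log s_{1T},\qquad P=\sum_{t>j}(t-j)\xi_{tj}=-\sum_{t=2}^T\log s_{t,t-1},\qquad \zeta_{tj}=\log\frac{s_{tj}}{s^*_{tj}}.
\]
The last sum in \eqref{eq:b1} is at least $P/2$. Expanding $s_{tj}=s^*_{tj}(1+\zeta_{tj}+\chi(\zeta_{tj}))$ gives
\[
\Delta=\sum_{t,j}M_{tj}(\xi_{tj}-\xi^*_{tj})-\sum_{t\le j}f_{tj}s^*_{tj}\chi(\zeta_{tj}),\qquad
M_{tj}:=\sum_{t'\le t,\ j'\ge j}f_{t'j'}s^*_{t'j'} .
\]
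For $t\le j$ we have $s^*_{tj}=z^{j-t+1}$. Moreover, $\sum_{t\le i}c_tz^{i-t}=\sum_{j\ge i}d_jz^{j-i}=1$ for each $i$. So all diagonal entries $M_{ii}$ equal $M:=z-\kappa z^T$. Off the diagonal, $M_{tj}\le M+2\alpha\max\{t-j,0\}$. Since $\xi^*$ is supported on the diagonal,
\[
\Delta\le M(\Xi-\Xi^*)+2\alpha P-G,\qquad G:=\frac\alpha4\sum_{t\le T}\zeta_{tT}^2 .
\]
By the mean value theorem, $s_{1T}-s^*_{1T}=\gamma M(\Xi^*-\Xi)$ for some $\gamma\in[1/2,2]$. Substituting in \eqref{eq:b1},
\[
\rev-\rev^*\le(1-\kappa\gamma)\Delta-2B+\Big(2\kappa\gamma\alpha-\frac{\alpha^2}6\Big)P-\kappa\gamma G\le-\frac{\kappa G}2 .
\]
With $\zeta_{T+1,T}=0$, an idle period has $\zeta_{tT}-\zeta_{t+1,T}=-\log z\ge\alpha$. With $T-k$ idle periods we get $\sum_t\zeta_{tT}^2\ge(T-k)\alpha^2/4$, and the loss is at least $(T-k)\alpha^4/768$. In the remaining case, $x_1(\bar v)\le0.02$, so \eqref{eq:tie} gives a loss of at least $0.49$. Dividing by $\OPT\le5$ completes the proof.
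\end{proof}

\section{Posted Prices}

Theorem~\ref{thm:half} rests on the following observation. A price floor can cut sales to any level without lowering the revenue per unit.

\begin{lemma}\label{lem:floor}
If posted prices $p_1,\dots,p_T$ sell a mass $S>I$ and earn $R$, then $\OPT_0\ge RI/S$.
\end{lemma}

\begin{proof}
For a buyer of generation $t$ and value $v$, let $\zeta=\max\{\delta_lv:l\ge t,\ \delta_lv\ge p_l\}$, or $\zeta=-\infty$ if there is no such $l$. The buyers with $\zeta\ge0$ have mass at least $S$. Choose $c\ge0$ so that those with $\zeta>c$ have mass at most $I$ and those with $\zeta\ge c$ have mass at least $I$. Post the prices $\max\{p_l,c\}$.

Let each buyer purchase in the first period $l$ in which purchasing is optimal, with one exception. If $\delta_lv=c$, he is indifferent to never buying, and he purchases only with probability $\beta$. This rule does not depend on arrival times. Buyers with $\zeta>c$ purchase surely, and buyers with $\zeta<c$ never do. Those with $\zeta=c$ purchase with a probability that moves continuously from $0$ to $1$ with $\beta$. So some $\beta$ sells exactly $I$. Let $R'$ be the resulting revenue.

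Every purchase is at a price of at least $c$, so $R'\ge cI$. Consider a buyer who originally paid $p_l>c$. Period $l$ is still optimal for him, so he now buys in period $l$ or earlier with the same utility. As $\delta$ is non-increasing, he pays at least $p_l$. Comparing payments in excess of $c$ gives $R'-cI\ge R-cS$. Hence $R\le R'+c(S-I)\le R'S/I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By \eqref{eq:cut}, the sales and revenue of cutoffs on $V$ are a convex combination of those of constant cutoff vectors. Optimizing the weights subject to average sales at most $I$ is a linear program with two constraints. So there are two price sequences, with sales $S_1\le S_2$ and revenues $R',R''$, and a weight $\beta\in[0,1]$, such that
\[
(1-\beta)S_1+\beta S_2\le I,\qquad(1-\beta)R'+\beta R''\ge\Pi_T(V).
\]
The first sequence is feasible, so $R'\le\OPT_0$. If $S_2\le I$, then $R''\le\OPT_0$. Otherwise $\beta\le I/S_2$, and $\beta R''\le\OPT_0$ by Lemma~\ref{lem:floor}. Thus $\Pi_T(V)\le2\,\OPT_0$, and Lemma~\ref{lem:grid} gives the bound. Example~\ref{ex:half} with $\eta\to0$ shows that it is tight.
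\end{proof}

\section{Computation}

We prove the two parts of Theorem~\ref{thm:alg} separately. Throughout, $V$ is the set of values of the market.

\begin{proof}[Proof of the approximation scheme]
By Lemma~\ref{lem:grid} and Section~\ref{sec:upper}, $\Pi_k(V)\ge(1-\eps)\OPT$ for some $k=O(\eps^{-1/2}\log(1/\eps))$. Write the corresponding cutoffs as $Q_t=\min\{b_t,A_t\}$. Here $b_t$ is constant, $A_t$ equals $a_t$ with probability $\alpha_t$ and $\infty$ otherwise, and at most $k$ of the $\alpha_t$ are positive.

Let $U$ be the total value of all buyers. If $\OPT>0$, then $\OPT$ and $U$ lie between $2^{-\mathrm{poly}(N)}$ and $2^{\mathrm{poly}(N)}$. So we can guess a power of two $G\in[\OPT/2,\OPT]$. Set each $\alpha_t<\eps G/(kU)$ to zero, which loses at most $\eps G$. Round the other $\alpha_t$ down to powers of $1-\eps/k$. Each outcome of the cutoffs keeps at least a $1-\eps$ fraction of its probability, so this loses at most $\eps\,\OPT$. Neither step increases sales. We enumerate the $(N/\eps)^{O(k)}$ remaining choices of $(A_t)_t$.

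Given $(A_t)_t$, formula \eqref{eq:cut} writes both revenue and sales as sums, over intervals $[t,m]\subseteq[T]$, of nonnegative functions of $\min_{t\le l\le m}b_l$. Round the revenue terms down to multiples of $\eps G/T^2$, which loses at most $\eps G$.

For each block $[x,y]$ of periods, each lower bound $q$ on its $b_l$, and each rounded revenue up to $2G$, we compute the least possible sales from the intervals inside the block. To do so, enumerate the position $l$ and the value $q'\ge q$ of a smallest $b_l$ in the block. This determines the terms of all intervals in the block that contain $l$. The other intervals lie in $[x,l-1]$ or $[l+1,y]$, which are independent subproblems with lower bound $q'$. The table has size polynomial in $N$ and $1/\eps$. The best feasible solution over all guesses earns at least $(1-4\eps)\OPT$, and we rescale $\eps$.
\end{proof}

For hardness we use the theorem of \citet{MS65}. For a graph with edge set $E$ and clique number $\omega$, the maximum of $\sum_{\{i,j\}\in E}x_ix_j$ over probability vectors $x$ equals $(1-1/\omega)/2$.

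\begin{proof}[Proof of hardness]
Take a graph on $[n]$, $n\ge2$, with clique number $\omega$. For a large universal constant $B$, let
\[
\gamma=\frac1{Bn^2},\qquad I=\frac\gamma{8n^4},\qquad\kappa=\frac1{2n},\qquad H=1+\frac n{\gamma I}.
\]
Define $\Gamma(t,s)=0$ if $t\in\{0,s\}$, $\Gamma(t,s)=1$ if $\{t,s\}$ is an edge, and $\Gamma(t,s)=\gamma$ otherwise. The market has $n$ periods, no discounting, and values $2,\dots,n+1,H$. Demand is
\[
D_t(1+s)=\frac{1-\kappa\Gamma(t,s)+\kappa\Gamma(t-1,s)}s\quad(s\in[n]),\qquad D_t(H)=\frac1{H-1},
\]
which is non-increasing in the value. We claim that
\begin{equation}\label{eq:clique}
\OPT=n+I+\frac{\kappa I^2}2\Big(1-\frac1\omega+O(\gamma)\Big),
\end{equation}
with a universal implied constant. The possible values of $1/\omega$ are more than $1/n^2$ apart. So for large $B$, approximating $\OPT$ within a factor $1-1/\mathrm{poly}(n)$ reveals $\omega$, and \eqref{eq:clique} proves the theorem.

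Generate the cutoffs by independent coins. The pair $(t,s)$ is \emph{active} with probability $\xi_{ts}$, and $Q_t$ is the least $1+s$ with $(t,s)$ active. If there is none, $Q_t\ge H$. Let
\[
\Psi=\frac1\kappa\sum_t\big((R_t-D_t)(\min\{Y_t,H\})-1\big).
\]
Feasible cutoffs have $\rev\le n+I+\kappa\,\E\Psi$, with equality if $\sold=I$ and all $Q_t\le H$. Always $|\Psi|\le n$. If no pair is active, $\Psi=0$. If only $(t,s)$ is active, $\Psi=-\Gamma(t,s)$. If only $(i,i)$ and $(j,j)$ are active, with $i<j$, then $\Psi=\Gamma(i,j)$.

Let $\Xi=\Xi_d+\Xi_o$ be the sum of all $\xi_{ts}$, split into diagonal and off-diagonal parts. An active pair $(t,s)$ causes sales of at least $(t-\kappa\Gamma(t,s))/s$. This is at least $1/(2n)$, and it equals $1$ if $t=s$. So feasibility gives $\Xi\le-\log(1-2nI)\le4nI$ and $(1-\Xi)\Xi_d\le I$. Splitting according to the set of active pairs,
\[
\E\Psi\le-\gamma(1-\Xi)\Xi_o+n\Xi\,\Xi_o+\sum_{i<j}\Gamma(i,j)\xi_{ii}\xi_{jj}+n\Xi^3 .
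\]
The first two terms have a nonpositive sum, and $n\Xi^3\le8\gamma I^2$. The Motzkin--Straus theorem bounds the third term by $\Xi_d^2(1-1/\omega+\gamma)/2$. This proves the upper bound in \eqref{eq:clique}.

For the lower bound, give $(t,t)$ a common probability $\xi$ for each $t$ in a maximum clique, give all other pairs probability zero, and keep $Q_t\le H$. By continuity, some $\xi$ gives $\sold=I$. Since $\sold\le\omega\xi+\gamma I$, we have $\omega\xi\ge(1-\gamma)I$. Therefore
\[
\E\Psi\ge\binom\omega2\xi^2(1-\Xi)-n\Xi^3\ge\frac{I^2}2\Big(1-\frac1\omega-O(\gamma)\Big).\qedhere
\]
\end{proof}

\section{Further Research Directions}

We have determined the exponent at which lotteries close the gap between posted prices and the optimal anonymous mechanism. The worst-case loss with $k$ lotteries lies between $\Omega(1/k^2)$ and $O(\log^2k/k^2)$, and it remains open whether the logarithms are needed. They enter through Lemma~\ref{lem:far}, which allows a logarithmic total amount of discounting and rationing. In our lower bounds both totals are constant. The exact guarantee of a single lottery is open as well.

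\citet{CCV24} also allow the seller and the buyers to discount money at different rates. Formula \eqref{eq:cut} no longer describes revenue in that case, and we do not know whether a number of lotteries independent of the horizon still suffices. Their questions about atomic buyers are likewise not addressed here.

\end{document}
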